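\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Sorting Argument for Simpler Analysis of\\ Randomized Block Krylov Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Musco and Musco \cite{MM15} proved that randomized Block Krylov Iteration computes a near optimal partial singular value decomposition of any $n\times d$ matrix in $O(\log d/\sqrt{\epsilon})$ iterations, and that Simultaneous Iteration does so in $O(\log d/\epsilon)$. Their theorem bounds the Frobenius norm error, the spectral norm error, and the variance captured by each returned vector. It needs neither oversampling nor a singular value gap.

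We give a short proof of the whole theorem. Multiply the tail of the squared singular values by $1+\epsilon/2$ and sort the list again. One Rayleigh quotient calculation shows that the $i^\text{th}$ returned vector captures essentially as much variance as the true singular vector whose index is the new position of $i$. All three guarantees follow in a few lines. The only matrix inequalities used are the Courant--Fischer and Ky Fan principles, and the only tail bound is that of a Cauchy random variable.
\end{abstract}

\section{Introduction}

Let $\bv{A}\in\R^{n\times d}$ have rank $r$ and singular value decomposition $\bv{U\Sigma V}^T$, with left singular vectors $\bv{u}_1,\ldots,\bv{u}_r$ and singular values $\sigma_1\ge\ldots\ge\sigma_r>0$. Set $\sigma_j=0$ for $j>r$. Keeping the first $k$ terms of the decomposition gives an optimal rank $k$ approximation $\bv{A}_k$. An approximate partial SVD replaces $\bv{u}_1,\ldots,\bv{u}_k$ with orthonormal vectors $\bv{Z}=[\bv{z}_1,\ldots,\bv{z}_k]$ that are cheaper to find. Three standard measures of its accuracy are:
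\begin{align}
&\text{Frobenius Norm Error:} && \norm{\bv{A}-\bv{ZZ}^T\bv{A}}_F\le(1+\epsilon)\norm{\bv{A}-\bv{A}_k}_F, \label{eq:frob}\\
&\text{Spectral Norm Error:} && \norm{\bv{A}-\bv{ZZ}^T\bv{A}}_2\le(1+\epsilon)\norm{\bv{A}-\bv{A}_k}_2, \label{eq:spec}\\
&\text{Per Vector Error:} && \left|\sigma_i^2-\bv{z}_i^T\bv{AA}^T\bv{z}_i\right|\le\epsilon\sigma_{k+1}^2\quad\text{for all } i\le k. \label{eq:vec}
\end{align}
We are interested in iteration counts that achieve all three for every $\bv{A}$, however closely its singular values are spaced.

\subsection{Prior Work}

Gap independent spectral norm bounds for Simultaneous Iteration were developed in \cite{RST09,HMT11,Woo14}. Musco and Musco \cite{MM15} introduced \eqref{eq:vec}, proved all three guarantees for that method, and showed that a block Krylov method attains them with a quadratically better dependence on $\epsilon$.

Several later analyses treat parts or variants of this result. Liberty \cite{Lib16} gives a one page proof of \eqref{eq:spec} for Simultaneous Iteration. Wang, Zhang, and Zhang \cite{WZZ15} show that the Krylov space contains a rank $k$ subspace with near optimal spectral error. Yuan, Gu, and Li \cite{YGL18} bound the computed singular values. Tropp and Webber \cite{TW23} give explicit spectral norm bounds when the block size exceeds the target rank. The bounds of Drineas et al.\ \cite{DIKM18} and Massey \cite{Mas21} involve gaps at or near index $k$. See \cite{EKN26} for a recent survey.

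For the three guarantees together, the original argument is still the one in use. It is restated for general starting blocks in \cite{MMM24} and imported in that form in \cite{CEMMR25}.

\section{Our Results}

\subsection{Simpler Analysis}

We study the two algorithms of \cite{MM15} without modification. Given $k\le\min\{n,d\}$ and an iteration count $q$, each draws $\bv{\Pi}\sim\mathcal{N}(0,1)^{d\times k}$ and forms a matrix $\bv{K}$:
\begin{align*}
&\textbf{Algorithm 1}\ \text{(\textsc{Simultaneous Iteration}):} && \bv{K}=(\bv{AA}^T)^q\bv{A\Pi},\\
&\textbf{Algorithm 2}\ \text{(\textsc{Block Krylov Iteration}):} && \bv{K}=\left[\bv{A\Pi},\,(\bv{AA}^T)\bv{A\Pi},\ldots,(\bv{AA}^T)^q\bv{A\Pi}\right].
\end{align*}
Both then compute an orthonormal basis $\bv{Q}$ for the column span of $\bv{K}$, find the top $k$ eigenvectors $\bv{\bar U}_k$ of $\bv{M}=\bv{Q}^T\bv{AA}^T\bv{Q}$ in order, and return $\bv{Z}=\bv{Q\bar U}_k$.

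Our analysis rests on one lower bound for the eigenvalues of $\bv{M}$ (Lemma \ref{lem:main}). Its proof is the same for both algorithms and for every index $i$, whether $\sigma_i$ is far above $\sigma_{k+1}$ or equal to it.

\subsection{Main Result}

\begin{theorem}[Main Theorem; cf.\ Theorem 1 of \cite{MM15}]\label{thm:main}
Let $\epsilon\in(0,1)$ and $\delta\in(0,1/2]$. Run Algorithm 1 with $q\ge 18\ln(d/\delta)/\epsilon$, or Algorithm 2 with $q\ge 18\ln(d/\delta)/\sqrt{\epsilon}$. With probability at least $1-\delta$, the output $\bv{Z}$ satisfies \eqref{eq:frob}, \eqref{eq:spec}, and \eqref{eq:vec}. The runtime is $O(\nnz(\bv{A})kq)$ plus the lower order terms listed in Theorem \ref{thm:time}.
\end{theorem}

Taking $\delta=1/100$, or $\delta=1/\poly(d)$, gives $q=O(\log d/\epsilon)$ and $q=O(\log d/\sqrt{\epsilon})$. We have not optimized the constant. Section \ref{sec:time} proves the runtime, and Theorems \ref{thm:norms} and \ref{thm:vec} in Section \ref{sec:error} prove the accuracy.

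The proof gives slightly more than the original. It does not assume $1/\epsilon\le\poly(d)$, and it covers every Schatten norm between the Frobenius and spectral norms. Section \ref{sec:decay} shows that it also yields the gap dependent bound of \cite{MM15}.

\subsection{Comparison to Earlier Proofs}

The proof in \cite{MM15} starts from a Frobenius norm sketching theorem, which relies on estimates for the extreme singular values of Gaussian matrices. It then proves a three part lemma, with separate arguments for the large singular values, the intermediate ones, and the total error. The last two parts split $\bv{A}$ into ``inner'' and ``outer'' pieces and assemble a competitor to $\bv{Z}$ from subspaces associated with each. Finally, a theorem of Gu \cite{Gu15} converts Frobenius error to spectral error. We need neither the sketching theorem, the random matrix estimates, nor the splitting. One inequality replaces the three parts, and one application of Ky Fan's principle gives both norm bounds.

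Most of our ingredients are known. Bounding a Ritz value by applying a Chebyshev polynomial to start vectors with prescribed zero coordinates is classical \cite{Saa80}, and the same choice of start vectors appears in randomized analyses \cite{Gu15,WZZ15}. The closest earlier result is that of Yuan, Gu, and Li \cite{YGL18}, who cancel a window of coordinates in order to compare the $i^\text{th}$ computed singular value with $\sigma_{i+s}$, for a free parameter $s$. Lemma \ref{lem:main} is an additive bound of this type. Allen-Zhu and Li \cite{AL16} use approximate Cauchy interlacing to obtain Schatten norm bounds for a different algorithm. In the spectral norm case, our use of Ky Fan's principle amounts to Gu's theorem for projections. The step that we have not seen elsewhere is to choose the shifts $s$ by sorting, so that they form a permutation from which all three guarantees can be read off.

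\section{Background and Intuition}

Write $\lambda_j=\sigma_j^2$, and let $\theta_i=\norm{\bv{A}^T\bv{z}_i}_2^2$ be the variance captured by $\bv{z}_i$. Throughout, $\gamma=\epsilon/2$.

\subsection{Per Vector Error via Interlacing}

In $q$ iterations, either algorithm can suppress all eigenvalues of $\bv{AA}^T$ below $\lambda_i/(1+\gamma)$ relative to $\lambda_i$. Suppose that $s$ of the tail values $\lambda_{k+1},\lambda_{k+2},\ldots$ lie above this threshold. If the suppression were perfect, $\spn(\bv{K})$ would contain a $k$ dimensional subspace of $\spn(\bv{u}_1,\ldots,\bv{u}_{k+s})$, and Cauchy interlacing would give $\theta_i\ge\lambda_{i+s}$. So index $i$ slips by at most one place for each tail value that is too close to it. This costs at most $\gamma\lambda_{k+1}$, as \eqref{eq:vec} requires.

\subsection{Low-Rank Approximation via Sorting}

Summing these costs gives $k\gamma\lambda_{k+1}$, which is too large for \eqref{eq:frob} and \eqref{eq:spec}. Instead, observe that $i+s$ is the position of $\lambda_i$ after we multiply the tail by $1+\gamma$ and sort. The returned vectors account for the eigenvalues at these $k$ positions. Each remaining position is held by an inflated tail value, which is at least as large as the eigenvalue that used to be there.

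For example, take $k=3$ and $\gamma=0.1$, and mark the inflated tail in bold:
\begin{center}
\begin{tabular}{l|cccccc}
position & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
eigenvalues & 200 & 108 & 102 & 100 & 95 & 50\\
inflated and sorted & 200 & \textbf{110} & 108 & \textbf{104.5} & 102 & \textbf{55}
\end{tabular}
\end{center}
Up to a small error, the three returned vectors capture at least $200$, $102$, and $95$. This leaves $108$, $100$, and $50$, which are within a factor $1.1$ of the optimal tail $100$, $95$, and $50$.

\section{Preliminaries}

We write $\spn(\cdot)$ for column span and set $D=d/\delta$, so that $D\ge 2d$. The matrix $\bv{G}=\bv{V}^T\bv{\Pi}\in\R^{r\times k}$ has independent $\mathcal{N}(0,1)$ entries because $\bv{V}$ has orthonormal columns.

If $r\le k$, then almost surely $\bv{G}$ has rank $r$ and $\spn(\bv{K})=\spn(\bv{A})$. Both algorithms then return exact singular vectors (completed to $k$ orthonormal columns if $r<k$), and all errors are zero. From now on we assume $k<r$.

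\subsection{Linear Algebra Tools}

By construction, $\theta_i$ is the $i^\text{th}$ largest eigenvalue of $\bv{M}$. We use two textbook principles \cite{Bha97}. The first is Courant--Fischer, which for $\bv{M}$ reads
\begin{align}\label{eq:cf}
\theta_i=\max_{\substack{\mathcal{Y}\subseteq\spn(\bv{K})\\ \dim\mathcal{Y}=i}}\ \min_{\bv{0}\neq\bv{y}\in\mathcal{Y}}\frac{\norm{\bv{A}^T\bv{y}}_2^2}{\norm{\bv{y}}_2^2}.
\end{align}
Maximizing over all $i$ dimensional subspaces of $\R^n$ gives $\lambda_i$, so $\theta_i\le\lambda_i$. The second is Ky Fan's principle: for any orthonormal $\bv{w}_1,\ldots,\bv{w}_t\in\R^n$,
\begin{align}\label{eq:kf}
\sum_{j=1}^t\norm{\bv{A}^T\bv{w}_j}_2^2\le\sum_{j=1}^t\lambda_j.
\end{align}

\subsection{Random Initialization}

Randomness enters only through the next lemma, which says that a fixed set of $k$ coordinates controls every vector in $\spn(\bv{G})$. A subscript $S$ selects the rows indexed by $S$.

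\begin{lemma}[Gaussian Start]\label{lem:gauss}
Fix $S\subseteq\{1,\ldots,r\}$ with $|S|=k$. With probability at least $1-1/D$, $\bv{G}_S$ is invertible and every $\bv{x}\in\spn(\bv{G})$ satisfies $\sum_{j\notin S}x_j^2\le D^8\sum_{j\in S}x_j^2$.
\end{lemma}

\subsection{Polynomial Filters}

Call a polynomial $\phi$ \emph{available} if the columns of $\phi(\bv{AA}^T)\bv{A\Pi}$ lie in $\spn(\bv{K})$. The following lemma is the only part of the error analysis that distinguishes the two algorithms. As in \cite{MM15}, we use a monomial for the first and a Chebyshev polynomial for the second.

\begin{lemma}[Filter]\label{lem:poly}
Let $q$ be as in Theorem \ref{thm:main}. For every $a>0$ there is an available $\phi$ with:
\begin{enumerate}
\item $\phi(x)\ge 1$ for all $x\ge a$,
\item $(a-x)\,\phi(x)^2\le\gamma a/D^9$ for all $x\in[0,a/(1+\gamma)]$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix \ref{app}.

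\section{Implementation and Runtimes}\label{sec:time}

We use the cost model of \cite{MM15}: arithmetic is exact, multiplying a vector by $\bv{A}$ or $\bv{A}^T$ costs $O(\nnz(\bv{A}))$, where $\nnz$ counts nonzero entries, and a $b\times b$ symmetric eigendecomposition costs $O(b^3)$.

\begin{theorem}[Runtime]\label{thm:time}
Algorithm 1 takes $O(\nnz(\bv{A})kq+nk^2q)$ time and Algorithm 2 takes $O(\nnz(\bv{A})kq+nk^2q^2+k^3q^3)$ time.
\end{theorem}
\begin{proof}
Building $\bv{K}$ takes $2q+1$ products of $\bv{A}$ or $\bv{A}^T$ with $k$ vectors, at a cost of $O(\nnz(\bv{A})kq)$. Orthonormalizing each block along the way is optional and adds $O(nk^2q)$. If $\bv{K}$ has $b$ columns, then $\bv{Q}$ costs $O(nb^2)$, $\bv{M}$ costs $O(\nnz(\bv{A})b+nb^2)$, its eigenvectors cost $O(b^3)$, and $\bv{Z}$ costs $O(nbk)$. Substitute $b=k$ and $b=(q+1)k$.
\end{proof}

\section{Error Bounds}\label{sec:error}

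\subsection{Main Approximation Lemma}

\begin{definition}
Let $\mu_j=\lambda_j$ for $j\le k$ and $\mu_j=(1+\gamma)\lambda_j$ for $k<j\le n$. Sort $\mu_1,\ldots,\mu_n$ from largest to smallest, placing the smaller index first in a tie. Let $\pi(j)$ be the resulting position of $\mu_j$.
\end{definition}

The permutation $\pi$ does not depend on $\bv{\Pi}$, and it is increasing on $\{1,\ldots,k\}$ and on $\{k+1,\ldots,n\}$. Passing from $\lambda$ to $\mu$ raises each entry of the list by an amount in $[0,\gamma\lambda_{k+1}]$. It therefore raises the $\pi(j)^\text{th}$ largest entry by an amount in the same range:
\begin{align}\label{eq:sort}
\lambda_{\pi(j)}\le\mu_j\le\lambda_{\pi(j)}+\gamma\lambda_{k+1}\qquad\text{for all } j\le n.
\end{align}

\begin{lemma}[Main Approximation Lemma]\label{lem:main}
For either algorithm, with $q$ as in Theorem \ref{thm:main}, with probability at least $1-\delta$,
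\begin{align}\label{eq:main}
\theta_i\ge\lambda_{\pi(i)}-\frac{\gamma}{k}\lambda_{k+1}\qquad\text{for all } i\le k.
\end{align}
\end{lemma}

\begin{proof}
Fix $i\le k$ and let $s$ be the number of $j>k$ with $(1+\gamma)\lambda_j>\lambda_i$. Then $\pi(i)=i+s$, $k+s\le r$, and $\lambda_j\le\lambda_i/(1+\gamma)$ for all $j>k+s$. Define the window $W=\{j: i+s<j\le k+s\}$, which has $k-i$ elements, and apply Lemma \ref{lem:gauss} to $S=\{1,\ldots,i\}\cup W$. Its conclusion holds for all $k$ choices of $i$ with probability at least $1-k/D\ge1-\delta$.

Since $\bv{G}_S$ is invertible, the vectors $\bv{x}=\bv{Gc}$ that vanish on $W$ form an $i$ dimensional space with coordinates $x_1,\ldots,x_i$. Each satisfies
\begin{align}\label{eq:x}
\sum_{j>k+s}x_j^2\le D^8\sum_{j\le i}x_j^2.
\end{align}
Take $\phi$ from Lemma \ref{lem:poly} with $a=\lambda_i$, and map each such $\bv{x}$ to
\begin{align*}
\bv{y}=\phi(\bv{AA}^T)\bv{A\Pi c}=\sum_{j=1}^r\phi(\lambda_j)\sigma_jx_j\bv{u}_j\in\spn(\bv{K}).
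\end{align*}
Property 1 of $\phi$ gives
\begin{align}\label{eq:y}
\norm{\bv{y}}_2^2\ge\lambda_i\sum_{j\le i}x_j^2.
\end{align}
In particular the map is injective, so these $\bv{y}$ form an $i$ dimensional subspace of $\spn(\bv{K})$. For each of them,
\begin{align*}
\lambda_{i+s}\norm{\bv{y}}_2^2-\norm{\bv{A}^T\bv{y}}_2^2
&=\sum_{j=1}^r(\lambda_{i+s}-\lambda_j)\,\phi(\lambda_j)^2\lambda_jx_j^2
\le\lambda_{k+1}\sum_{j>k+s}(\lambda_i-\lambda_j)\,\phi(\lambda_j)^2x_j^2\\
&\le\lambda_{k+1}\cdot\frac{\gamma\lambda_i}{D^9}\cdot D^8\sum_{j\le i}x_j^2
\le\frac{\gamma}{k}\lambda_{k+1}\norm{\bv{y}}_2^2.
\end{align*}
For the first inequality, terms with $j\le i+s$ are nonpositive, terms with $j\in W$ vanish, and in the rest we use $\lambda_{i+s}\le\lambda_i$ and $\lambda_j\le\lambda_{k+1}$. The second uses property 2 and \eqref{eq:x}. The third uses \eqref{eq:y} and $D\ge k$. Now \eqref{eq:cf} gives \eqref{eq:main}.
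\end{proof}

\subsection{Error Bounds for Both Algorithms}

The rest of the argument is deterministic. The left half of \eqref{eq:sort} gives the norm bounds and the right half gives the per vector bound.

\begin{theorem}[Spectral and Frobenius Norm Error]\label{thm:norms}
If \eqref{eq:main} holds, then for every $1\le l\le n-k$,
\begin{align}\label{eq:major}
\sum_{t=1}^l\sigma_t(\bv{A}-\bv{ZZ}^T\bv{A})^2\le(1+\epsilon)\sum_{t=1}^l\sigma_{k+t}^2.
\end{align}
The case $l=1$ gives \eqref{eq:spec} and the case $l=n-k$ gives \eqref{eq:frob}.
\end{theorem}

\begin{proof}
The columns of $\bv{A}-\bv{ZZ}^T\bv{A}$ lie in $\spn(\bv{Z})^\perp$, which has dimension $n-k$. So this matrix has rank at most $n-k$, and its top $l$ left singular vectors $\bv{w}_1,\ldots,\bv{w}_l$ can be taken orthogonal to $\bv{Z}$. The left side of \eqref{eq:major} then equals $\sum_t\norm{\bv{A}^T\bv{w}_t}_2^2$.

The first $\pi(k+l)$ positions of the sorted list hold the indices $k+1,\ldots,k+l$ together with $1,\ldots,m$, for some $0\le m\le k$. Applying \eqref{eq:kf} to $\bv{z}_1,\ldots,\bv{z}_m,\bv{w}_1,\ldots,\bv{w}_l$ gives
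\begin{align*}
\sum_{i=1}^m\theta_i+\sum_{t=1}^l\norm{\bv{A}^T\bv{w}_t}_2^2\le\sum_{j=1}^{m+l}\lambda_j=\sum_{i=1}^m\lambda_{\pi(i)}+\sum_{t=1}^l\lambda_{\pi(k+t)}.
\end{align*}
By \eqref{eq:main}, $\sum_{i\le m}(\lambda_{\pi(i)}-\theta_i)\le\gamma\lambda_{k+1}$. By \eqref{eq:sort}, $\lambda_{\pi(k+t)}\le(1+\gamma)\lambda_{k+t}$. Hence
\begin{align*}
\sum_{t=1}^l\norm{\bv{A}^T\bv{w}_t}_2^2\le\gamma\lambda_{k+1}+(1+\gamma)\sum_{t=1}^l\lambda_{k+t}\le(1+\epsilon)\sum_{t=1}^l\lambda_{k+t},
\end{align*}
which is \eqref{eq:major}.
\end{proof}

\begin{theorem}[Per Vector Error]\label{thm:vec}
If \eqref{eq:main} holds, then so does \eqref{eq:vec}.
\end{theorem}
\begin{proof}
For $i\le k$ we have $\mu_i=\lambda_i$, so \eqref{eq:main} and \eqref{eq:sort} give $\lambda_i\ge\theta_i\ge\lambda_{\pi(i)}-\gamma\lambda_{k+1}\ge\lambda_i-\epsilon\lambda_{k+1}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Note also that \eqref{eq:major} is a weak majorization, which is preserved by the increasing convex function $x\mapsto x^{p/2}$ for $p\ge2$ \cite[Chapter II]{Bha97}. So the same $\bv{Z}$ is within a factor $\sqrt{1+\epsilon}$ of optimal in every Schatten $p$-norm with $p\ge2$. For other Schatten norm guarantees, see \cite{AL16,BCW22,MMM24}.

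\section{Faster Convergence With a Gap}\label{sec:decay}

The same calculation recovers the gap dependent result of \cite{MM15}, in which $\bv{\Pi}$ has $p\ge k$ columns. If $p\ge r$ the output is exact, as before.

\begin{theorem}[Gap Dependent Bound]
Let $\bv{\Pi}\sim\mathcal{N}(0,1)^{d\times p}$ with $k\le p<r$, and suppose that $g=\min\{1,\sigma_k/\sigma_{p+1}-1\}$ is positive. Then \eqref{eq:frob}, \eqref{eq:spec}, and \eqref{eq:vec} hold with probability at least $1-\delta$ after $q=O(\log(D/\epsilon)/g)$ iterations of Algorithm 1, or $q=O(\log(D/\epsilon)/\sqrt{g})$ iterations of Algorithm 2.
\end{theorem}
\begin{proof}
Repeat the proof of Lemma \ref{lem:main} with $s=0$, $W=\{i+1,\ldots,p\}$, and $S=\{1,\ldots,p\}$, using Lemma \ref{lem:gauss} with $p$ in place of $k$. The sums over $j>k+s$ become sums over $j>p$, where $\lambda_j\le\lambda_i/(1+g)$. Take $\phi(x)=(x/\lambda_i)^q$ for Algorithm 1 and $\phi(x)=T_q((1+g)x/\lambda_i)/T_q(1+g)$ for Algorithm 2, with $T_q$ as in Appendix \ref{app}. Both are at least $1$ for $x\ge\lambda_i$. For $j>p$, $|\phi(\lambda_j)|$ is at most $(1+g)^{-q}$ or $2(1+\sqrt{g})^{-q}$ respectively, so $\phi(\lambda_j)^2\le\gamma/D^9$ for the stated $q$. We conclude that $\theta_i\ge\lambda_i-\gamma\lambda_{k+1}/k$ for all $i\le k$. Since $\pi(i)\ge i$, this implies \eqref{eq:main}, and Theorems \ref{thm:norms} and \ref{thm:vec} apply.
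\end{proof}

\appendix
\section{Appendix}\label{app}

\subsection*{Random Initialization}

The matrix $\bv{F}$ below is the usual measure of the quality of a random start \cite{HMT11}. Describing an inverse through normal vectors is also standard; see for example \cite{SST06}.

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
Almost surely $\bv{G}_S$ is invertible, and then every $\bv{x}\in\spn(\bv{G})$ satisfies $\bv{x}_{S^c}=\bv{F}\bv{x}_S$ with $\bv{F}=\bv{G}_{S^c}\bv{G}_S^{-1}$. Let $\bv{g}_j$ denote row $j$ of $\bv{G}$. Given $l\in S$, let $\bv{h}$ be a unit vector orthogonal to the other $k-1$ rows of $\bv{G}_S$, chosen as a function of those rows alone. The column of $\bv{G}_S^{-1}$ indexed by $l$ is $\bv{h}/\langle\bv{g}_l,\bv{h}\rangle$, so
\begin{align*}
F_{jl}=\frac{\langle\bv{g}_j,\bv{h}\rangle}{\langle\bv{g}_l,\bv{h}\rangle}\qquad\text{for } j\notin S.
\end{align*}
Conditioned on $\bv{h}$, this is a ratio of two independent standard Gaussians, that is, a standard Cauchy variable. Thus $\Pr[|F_{jl}|>t]=\frac{2}{\pi}\arctan\frac{1}{t}\le\frac{1}{t}$. Take $t=D^3$ and a union bound over the at most $D^2$ entries of $\bv{F}$. With probability at least $1-1/D$ we get $\norm{\bv{F}}_2^2\le\norm{\bv{F}}_F^2\le D^8$.
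\end{proof}

\subsection*{Polynomial Filters}

The degree $q$ Chebyshev polynomial satisfies $T_q(\cos t)=\cos qt$ and $T_q(\cosh t)=\cosh qt$. Hence $|T_q|\le1$ on $[-1,1]$, and on $[1,\infty)$ it is increasing with $T_q(x)\ge\frac12(x+\sqrt{x^2-1})^q$.

\begin{proof}[Proof of Lemma \ref{lem:poly}]
For Algorithm 1, $\phi(x)=(x/a)^q$ is available and has property 1. For $x\in[0,a/(1+\gamma)]$, put $t=1-x/a\in[\gamma/2,1]$. Since $q\gamma\ge9\ln D>1$, the function $te^{-2qt}$ is decreasing on this interval. Property 2 follows from
\begin{align*}
t(1-t)^{2q}\le te^{-2qt}\le\frac{\gamma}{2}e^{-q\gamma}\le\frac{\gamma}{D^9}.
\end{align*}

For Algorithm 2, every polynomial of degree at most $q$ is available. If $q\ge d$, then so is every polynomial, by the identity $\phi(\bv{AA}^T)\bv{A}=\bv{A}\phi(\bv{A}^T\bv{A})$ and the Cayley--Hamilton theorem for the $d\times d$ matrix $\bv{A}^T\bv{A}$. In that case use the monomial above, with exponent $\lceil18\ln D/\epsilon\rceil$. Otherwise $D>q\ge1/\sqrt{\epsilon}$, so $\gamma\ge1/(2D^2)$. Take
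\begin{align*}
\phi(x)=\frac{T_q((1+\gamma)x/a)}{T_q(1+\gamma)},
\end{align*}
which has property 1. We have $T_q(1+\gamma)\ge\frac12(1+\sqrt{\epsilon})^q\ge\frac12e^{q\sqrt{\epsilon}/2}\ge\frac12D^9$. On $[0,a/(1+\gamma)]$ the numerator of $\phi$ is at most $1$ in absolute value. Using $D\ge2$, we get $\phi(x)^2\le4/D^{18}\le1/(2D^{11})\le\gamma/D^9$ there, which gives property 2.
\end{proof}

\end{document}
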